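\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}

\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{Rq}{\sc Remark}
\newtheorem*{Ex}{\sc Example}

\newcommand{\Sy}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Prm}{\mathrm{Pr}}

\title{\bf Freeness of the operad of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, connected graphs form a free
operad under insertion. This holds for simple graphs, for loopless
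multigraphs and for multigraphs with loops. We deduce presentations
by generators and relations of the multigraph operad of Aval,
Giraudo, Karaboghossian and Tanasa and of its suboperad of simple
graphs, the unsigned Kontsevich--Willwacher operad.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

To insert a graph at a vertex of another one, one erases that vertex
and sums over all the ways of reconnecting its edges to the new graph.
This rule defines operads that occur in deformation theory, in
renormalization and in the calculus of differential operators. Signed
versions of them underlie the graph complexes of M. Kontsevich
\cite{K} and T. Willwacher \cite{W}. For rooted trees, F. Chapoton and
M. Livernet \cite{CL} found a presentation with one generator and one
relation: one gets the pre-Lie operad.\\

J.-C. Aval, S. Giraudo, T. Karaboghossian and A. Tanasa took up the
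same question for arbitrary undirected graphs in \cite{AGKT1, AGKT2}.
They introduced the insertion operad $\MG$ of multigraphs, which
contains the operad $\G$ of simple graphs, the unsigned version of the
Kontsevich--Willwacher operad. They found the structure too involved
to exhibit generators and relations, and studied finitely generated
suboperads instead. The suboperad generated by a single edge is free,
a fact that goes back to a theorem of N. Bergeron and J.-L. Loday on
pre-Lie algebras \cite{BL}. Another related result is the theorem of
L. Foissy \cite{Fo} and F. Chapoton \cite{Ch} that free pre-Lie
algebras are free Lie algebras. Both concern trees only.\\

We solve the presentation problem for $\MG$ and for $\G$. The main
result is that \emph{connected graphs satisfy no relation at all}: the
operads of connected multigraphs and of connected simple graphs are
free (Theorems~\ref{multi} and~\ref{simple}). The full operads are
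then obtained by adding a commutative product, together with one
Leibniz type rule for each input of each generator
(Theorem~\ref{presentation}). We also determine the symmetric group
representations formed by the generators. For simple graphs, they are
expressed in terms of prime graphs.

The result depends on the signs. With odd or antisymmetric edges, as
in graph complexes, the edge satisfies the Jacobi identity and the
operad is not free. Our proof has two parts. A homological argument
shows that a relation with the least number of edges survives when all
its variables but one are made equal. An operator that smooths
bivalent vertices, and behaves like the lowering operator of
$\mathfrak{sl}_2$, then rules out such a relation. The use of free
right modules to control enveloping algebras follows V. Dotsenko and
P. Tamaroff \cite{DT} and A. Khoroshkin \cite{Kh}.\\

Section~1 fixes the notation. Section~2 deals with right modules over
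a free operad, and Section~3 applies this to the Hopf algebra of
rooted graphs. The smoothing operator is introduced in Section~4. We
prove freeness for multigraphs in Section~5 and for simple graphs in
Section~6. The generators and the presentations are described in
Section~7.

\section{Conventions}

We work over a field $k$ of characteristic zero and refer to \cite{LV}
for operads.\\

An $\Sy$-module $M$ is a functor $S\mapsto M[S]$ from finite sets and
bijections to vector spaces. We identify it with its Schur functor
$V\mapsto M(V)$. We write $\otimes$ and $\circ$ for the tensor product
and the composition of Schur functors, and $X$ for the identity
functor. Our $\Sy$-modules carry a non-negative \emph{weight}, which
produces no signs. They are finite dimensional in each arity and
weight, once any auxiliary degree is fixed. The \emph{derivative} of
$M$ is $\partial M[S]:=M[S\sqcup\{*\}]$, and $*$ is called the
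\emph{root}.

\begin{dei}[Graph operads]
A \emph{multigraph} on a nonempty finite set $S$ is a monomial in
commuting variables $x_{ij}=x_{ji}$, $i,j\in S$. Its weight $|\Gamma|$
is its number of edges. Let $\MG[S]$ be the span of these multigraphs.
The composite $\Gamma\circ_i\Gamma'$ is the product of $\Gamma'$ with
the image of $\Gamma$ under
$$x_{il}\mapsto \sum_a x_{al}\quad (l\ne i),\qquad
x_{ii}\mapsto\sum_{a,b}x_{ab},$$
where $a$ and $b$ run through the vertices of $\Gamma'$. In other
words, the half-edges at $i$ are reconnected to $\Gamma'$
independently of one another.

Loopless multigraphs and simple graphs span suboperads
$\G\subset\LG\subset\MG$. The connected ones span suboperads
$\G_c\subset\LG_c\subset\MG_c$.
\end{dei}

We write $e=x_{12}$ for the edge and $\ell=x_{11}$ for the loop. A
loop counts twice in the valence of its vertex.\\

Let $\Po$ be one of $\G_c$, $\LG_c$, $\MG_c$. Its weight zero part is
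spanned by the identity. In its part of positive weight, choose a
graded $\Sy$-module $H$ complementary to the decomposable elements. In
weight one, $H$ is spanned by $e$, and by $\ell$ when $\Po=\MG_c$. The
only possible generator of arity one is $\ell$.

Let $\F=X\oplus H\circ\F$ be the free operad on $H$. It is spanned by
trees with vertices labelled by $H$. The morphism $\F\to\Po$ is onto,
and its kernel $K$ lies in the span of the trees with at least two
vertices.

\begin{dei}[Free below $w$]
The operad $\Po$ is \emph{free below $w$} if $K$ vanishes in weights
less than $w$.
\end{dei}

This holds for $w=2$. Our task is to show that it implies $K_w=0$.

\section{Free right modules}

Here we show that trees with decorated leaves form a free right module
over a free operad.\\

For a right $\F$-module $N$, let $N^0$ be the quotient of $N$ by the
elements $n\circ_i\gamma$ with $\gamma$ of positive weight. One has
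$(N\otimes N')^0=N^0\otimes N'^0$. A section of $N\to N^0$ gives a
morphism $N^0\circ\F\to N$, which is onto by induction on the weight.

\begin{dei}[Free up to weight $w$]
The module $N$ is \emph{free up to weight $w$} if $N^0\circ\F\to N$ is
bijective in weights at most $w$.
\end{dei}

This is a condition on dimensions, so it does not depend on the
section.

\begin{lem}\label{closure}
$\ $
\begin{enumerate}
\item Modules free up to weight $w$ are stable under direct sums,
direct summands and tensor products.
\item Let $0\to N'\to N\to N''\to 0$ be exact, with $N''$ free up to
weight $w$. Then $0\to N'^0\to N^0\to N''^0\to 0$ is exact in weights
at most $w$. If $N'$ is also free up to weight $w$, so is $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point holds because $-\circ\F$ commutes with direct sums and
tensor products. For the second one, lift the generators of $N''$ to
$N$. This splits the sequence of modules once the weights greater than
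$w$ are divided out.
\end{proof}

Let $Y$ be one of the following cocommutative coalgebras: $k[y]$ with
$y$ primitive, or $k\oplus ky_1\oplus\cdots\oplus ky_t$ with all $y_a$
primitive. We write $c\mapsto c_{(1)}\otimes\cdots\otimes c_{(n)}$ for
the iterated coproduct.

\begin{dei}[Decorated trees]
Let $\F^Y(V):=\F(Y\otimes V)$, and let $\F^{Y,*}(V)$ be the part of
$\F(Y\otimes V\oplus k*)$ that is linear in $*$. These are right
$\F$-modules: inserting $\gamma(v_1,\dots,v_n)$ at a leaf decorated by
$c\in Y$ puts $\gamma(c_{(1)}v_1,\dots,c_{(n)}v_n)$ in its place.
Nothing is inserted at $*$.
\end{dei}

The action preserves the degree in each variable of $Y$. So the
homogeneous components for these degrees are direct summands.

\begin{pro}\label{decorated}
The right modules $\F^Y$ and $\F^{Y,*}$ are free. The map
$$Y\otimes H(V)\to H(Y\otimes V),\qquad
c\otimes\gamma(v_1,\dots,v_n)\mapsto
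\gamma(c_{(1)}v_1,\dots,c_{(n)}v_n)$$
is injective. If $\R$ is its image, the $\F$-algebra $A=(\F^Y)^0(V)$
satisfies
$$A=(Y\otimes V)\oplus H(A)/\R .$$
\end{pro}

\begin{proof}
The map is injective because the counit, applied to all factors but
one, gives a retraction of
$Y\otimes H[S]\to H[S]\otimes Y^{\otimes S}$.

Let $Z$ be $0$ or $k*$. For an $\F$-algebra $D$, put
$W=Y\otimes D\oplus Z$. Let $Y\triangleright D$ be the quotient of the
algebra $\F(W)$ by Sweedler's measuring relations \cite{Sw}
$$\gamma(c_{(1)}d_1,\dots,c_{(n)}d_n)=c\,\gamma(d_1,\dots,d_n),
\qquad\gamma\in H .$$
By the injectivity just proved, they have the form $r=\varphi(r)$, for
a subspace $\R\subset H(W)$ and a linear map $\varphi:\R\to W$. Choose
a complement $\R'$ of $\R$ that is functorial in the underlying vector
space of $D$.

Define $N(D)=W\oplus N^+\subset\F(W)$ recursively by
$$N^+=\R'\oplus H(W\oplus\underline{N^+}).$$
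The last term is the multilinear part in $N^+$, in the notation of
\cite{Va}: it is spanned by the terms with at least one input in
$N^+$. The relations show that $N(D)$ spans $Y\triangleright D$.
Conversely, $H(N(D))=\R\oplus N^+$ maps to $N(D)$ by $\varphi$ and the
inclusion. This makes $N(D)$ an $\F$-algebra that satisfies the
relations, and the resulting morphism $\F(W)\to N(D)$ is the identity
on $N(D)$. Hence $N(D)\cong Y\triangleright D$.

If $D=V$ has zero operations, then
$Y\triangleright V=\F(Y\otimes V\oplus Z)^0$. This gives the formula
for $A$. Next, a morphism $Y\triangleright D\to D'$ amounts to a
linear map $Z\to D'$ and a morphism from $D$ to the convolution
algebra $\mathrm{Hom}(Y,D')$. So
$Y\triangleright\F(V)=\F(Y\otimes V\oplus Z)$. The isomorphism
$N(\F(V))\cong\F(Y\otimes V\oplus Z)$ obtained in this way is given by
the right action, which proves freeness.
\end{proof}

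\section{The algebra of rooted graphs}

We now turn relations of the operad $\Po$ into relations of an
associative algebra.\\

The $\Sy$-module $U:=\partial\Po$ is spanned by connected rooted
graphs. It is an algebra for $ab:=a\circ_*b$, and a right $\F$-module
by insertion at the non-root vertices.

Call a colouring of the edges of a rooted graph \emph{admissible} if
the edges at any given non-root vertex have the same colour. Let
$\Delta(a)$ be the sum, over the admissible colourings of $a$ in red
and blue, of the red part tensored with the blue part. For trees, this
is the coproduct of R. Grossman and R. Larson \cite{GL}.

\begin{lem}\label{hopf}
Both $U(V)$ and $U^0(V)$ are connected graded cocommutative Hopf
algebras.
\end{lem}

\begin{proof}
A colouring of a term of $ab$ is admissible exactly when it restricts
to admissible colourings of $a$ and $b$, and every reconnected
half-edge goes to the root or to a vertex of its own colour. So
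$\Delta(ab)=\Delta(a)\Delta(b)$. Since the inserted graphs are
connected, $\Delta$ is a morphism of right modules, as is the product.
Both pass to $U^0$. The weight zero part is $k$.
\end{proof}

\begin{dei}[Hairy graphs]
A \emph{hair} is an edge between the root and another vertex. The
\emph{components} of a rooted graph are the connected components left
when the root is removed, taken with their hairs. Let $\C_r$ be the
span of the rooted graphs with one component, $r$ hairs and no loop at
the root. Put $\C=\bigoplus_{r\geq 1}\C_r$. The \emph{inner weight} is
the number of edges that do not meet the root.
\end{dei}

We write $y_i$ for a hair at the vertex $i$. As right modules,
$U=k[\ell]\otimes\Sym(\C)$ for $\MG_c$, and $U=\Sym(\C)$ in the other
two cases.

Suppose that $\Po$ is free below $w$. Then $\C_r$ agrees, in inner
weights less than $w$, with the part of degree $r$ of $\F^Y$. Here
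$Y=k[y]$ for $\MG_c$ and $\LG_c$, and $Y=k\oplus ky$ for $\G_c$.

Put $E=\partial H$, and let $T$ be the tensor algebra on $E$. Cutting
a tree along the path that leads to the leaf $*$ identifies
$\partial\F$ with the tensor algebra on $E\circ\F$. Therefore
$(\partial\F)^0=T$.

\begin{pro}\label{relation}
If $\Po$ is free below $w$, the sequence
$$0\to\partial K\to T\to U^0\to 0$$
is exact in weights at most $w$. The image of $\partial K$ lies in the
span of the words of length at least two.
\end{pro}

\begin{proof}
A graph of $\C$ of weight at most $w$ has inner weight less than $w$.
By Proposition~\ref{decorated} and Lemma~\ref{closure}, $U$ is free up
to weight $w$. Apply Lemma~\ref{closure} to
$0\to\partial K\to\partial\F\to U\to 0$. Since $K$ starts in weight
$w$, we have $(\partial K)^0=\partial K$ in the weights considered.
Finally, a tree with at least two vertices maps to zero or to a word
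of length at least two.
\end{proof}

In particular, $U^0=T$ in weights less than $w$.

\section{The smoothing operator}

In this section and the next one, $\Po=\MG_c$. We prove a cancellation
property of the edge, which needs no freeness assumption.

\begin{dei}[Smoothing]
Let $\Gamma$ be a connected multigraph with at least two vertices. Let
$z$ be one of them, and let a scalar $\alpha_i$ be given for each
other vertex $i$. We define $s_z\Gamma$ as follows.
\begin{itemize}
\item If $z$ is univalent with neighbour $i$, then
$s_z\Gamma=(\alpha_i-\nu)(\Gamma-z)$, where $\nu$ is the valence of
$i$ in $\Gamma-z$.
\item If $z$ is bivalent, then $s_z\Gamma$ is obtained by erasing $z$
and fusing its two edges into one, which may be a loop.
\item Otherwise $s_z\Gamma=0$.
\end{itemize}
\end{dei}

\begin{Rq}
When graphs act as differential operators (Section~\ref{operators}),
this amounts to putting the function $|q|^2/2$ at $z$ and a
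homogeneous function of degree $\alpha_i$ at $i$.
\end{Rq}

\begin{lem}\label{smoothing}
Let $\Gamma_1$ and $\Gamma_2$ be connected multigraphs such that
$\Gamma_1\circ_p\Gamma_2$ has at least two vertices.
\begin{enumerate}
\item If $z\neq p$ is a vertex of $\Gamma_1$, then
$s_z(\Gamma_1\circ_p\Gamma_2)=(s_z\Gamma_1)\circ_p\Gamma_2$, where
$\alpha_p=\sum_{i\in\Gamma_2}\alpha_i-2|\Gamma_2|$.
\item If $z$ is one of at least two vertices of $\Gamma_2$, then
$s_z(\Gamma_1\circ_p\Gamma_2)=\Gamma_1\circ_p s_z\Gamma_2$.
\item If $z$ is the only vertex of $\Gamma_2$ and $|\Gamma_2|>0$, then
$s_z(\Gamma_1\circ_p\Gamma_2)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The valence of $z$ does not change, and fusing two edges commutes
with reconnecting their other ends. The only case to examine is that
of a univalent $z$ attached to $p$. Fix a reconnection of the $\nu$
other half-edges at $p$. Summing over the position of the edge of $z$
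gives the coefficient
$\sum_{i\in\Gamma_2}\alpha_i-2|\Gamma_2|-\nu=\alpha_p-\nu$.

(2) If $z$ is at least bivalent in $\Gamma_2$, only the terms with
nothing reconnected to $z$ can contribute, and the formula is clear.
Let $z$ be univalent in $\Gamma_2$, with neighbour $i$ of valence
$\nu$ in $\Gamma_2-z$. Consider a term of
$\Gamma_1\circ_p(\Gamma_2-z)$ in which $m$ half-edges go to $i$. It
arises with coefficient $\alpha_i-\nu-m$ from the term where $z$ stays
univalent. It also arises from each of the $m$ terms where one of
these half-edges goes to $z$ instead. The total is $\alpha_i-\nu$.

(3) In every term, $z$ carries a loop and at least one other edge.
\end{proof}

Let $B:=U^0(k)$. It is the algebra of rooted multigraphs with
unlabelled vertices, modulo the right action. In $B$, we write $e$ for
the graph made of one hair.

A \emph{simple star} is a graph whose non-root vertices are univalent
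and attached to the root, and which has no loop. Define
$\chi:B\to k[t]$ by sending the simple star with $n$ edges to $t^n$,
and all other graphs to zero. It is well defined, because the right
action creates an edge that does not meet the root. It is a morphism
of algebras, because a term of $ab$ is a simple star only when $a$ and
$b$ are simple stars and all half-edges go to the root.

Let $I$ be the kernel of $\chi$, and let $B_+$ be the part of $B$ of
positive weight.

\begin{pro}\label{cancel}
If $\theta\in I$ and $\theta e\in B_+I$, then $\theta\in B_+I$.
\end{pro}

\begin{proof}
For $\beta\in k$, let $\lambda_\beta$ be the sum of the $s_z$ over the
non-root vertices $z$, with $\alpha_*=\beta$ and all other
$\alpha_i=0$. It lowers the weight by one.

We first check that $\lambda_\beta$ is defined on $B$. Consider
$\Gamma_1\circ_p\Gamma_2$ with $p\neq *$ and $|\Gamma_2|>0$. By
Lemma~\ref{smoothing}, each $s_z$ sends it to a multiple of an element
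of the same form. The only possible exception is when $\Gamma_2$ is an
edge containing $z$. In that case $s_z\Gamma_2=0$, because
$\alpha_i=0$.

The same lemma gives, for homogeneous $b$,
$$\lambda_\beta(ab)=\lambda_{\beta-2|b|}(a)\,b+a\,\lambda_\beta(b),
\qquad\lambda_\beta(e)=\beta,\qquad\lambda_\beta(\ell)=0 .$$

We have $\lambda_\beta(I)\subset I$. Indeed, suppose that $\Gamma$ is
not a simple star and that some $s_z\Gamma$ is a nonzero multiple of
one. Then $\Gamma$ is a simple star with one edge subdivided once. The
middle vertex of the long ray contributes $+1$ to the coefficient of
the star, and its end contributes $-1$.

Let $\Lambda$ be equal to $\lambda_{2n-2}$ in weight $n$. Then
$\Lambda(B_+)\subset B_+$, and
$$\Lambda(ab)=\Lambda(a)\,b+a\,\lambda_{2|a|+2|b|-2}(b).$$
So $\Lambda$ acts on $Q:=I/B_+I$. The right multiplication $R$ by $e$
also acts on $Q$, and the last formula gives
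$$\Lambda R=R\Lambda+2n\qquad\textrm{on } Q_n .$$
Each $Q_n$ is finite dimensional, and $Q_0=0$. The nonzero eigenvalues
of $R\Lambda$ on $Q_n$ are eigenvalues of $\Lambda R$ on $Q_{n-1}$. By
induction, all eigenvalues of $\Lambda R$ on $Q_n$ are positive
integers. Hence $R$ is injective on $Q$.
\end{proof}

\section{Freeness for connected multigraphs}

We assume that $\Po=\MG_c$ is free below $w$, with $w\geq2$, and we
prove that $K_w=0$. All $\Sy$-modules are evaluated on an arbitrary
vector space $V$, which is left out of the notation.

\begin{dei}[Cycles]
For a graded left $U^0$-module $N$, the space of \emph{cycles} $Z(N)$
is the kernel of the action $E\otimes N\to N$.
\end{dei}

The functor $Z$ is left exact.

\begin{lem}\label{tensor}
Let $N$ and $N'$ be non-negatively graded left $U^0$-modules. If
$Z(N)$ vanishes in weights less than $w$, then so does
$Z(N\otimes N')$, for the diagonal action.
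\end{lem}

\begin{proof}
Let $N_0$ be a graded complement of $EN$ in $N$. In weights less than
$w$, we have $N=N_0\oplus(E\otimes N)$ and $U^0=T$. So $N$ agrees
there with the free module $U^0\otimes N_0$. Over a Hopf algebra, the
tensor product of a free module with any module is free. A free module
has no cycles of weight less than $w$.
\end{proof}

Let $U_+$ be the part of $U$ of positive weight. The graphs with a
loop at the root span the left ideal $U\ell$, which is isomorphic to
$U$. It is a direct summand of $U_+$ as a right module. The quotient
$$L:=U_+^0/U^0\ell=\bigoplus_{h\geq j\geq 1}L_{h,j}$$
is graded by the number $h$ of hairs and the number $j$ of components.

Left multiplication cannot decrease $h$. The terms that preserve $h$
are those in which no half-edge goes to the root. Such terms cannot
increase $j$. They preserve $j$ when each component and each root loop
of the left factor is attached to a single component of the right
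factor. Thus $L$ has a filtration by left submodules whose quotients
are the $L_{h,j}$. Moreover $L_{h,j}$ is the part of $\Sym^j(\C^0)$
with $h$ hairs, with the diagonal action. Here $a\in U^0$ acts on
$\C^0$ by reconnecting the half-edges at the root of $a$ to non-root
vertices.

Up to Lemma~\ref{cyclesL}, we grade these modules by the inner weight.
Their parts of inner weight zero are spanned by monomials in the hairs
$y_i$. The \emph{star part} of an element of $E\otimes N$ is its
component for which the second factor has inner weight zero.

For $\gamma\in H[S]$ and $i\in S$, let $\gamma^i\in E[S\setminus i]$
be obtained by making $i$ the root. We put
$$d\gamma:=\sum_{i\in S}\gamma^i\otimes y_i .$$

\begin{lem}\label{cyclesC}
In inner weights less than $w$, one has $Z(\C_1^0)=dH$, and
$Z(\C_r^0)=\ell\otimes y^rV$ for $r\geq 2$.
\end{lem}

\begin{proof}
In these weights, $\C_r^0$ is the part $A_r$ of degree $r$ of the
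algebra $A$ of Proposition~\ref{decorated}, with $Y=k[y]$. We have
$A_0=V$. So $E\otimes A_r$ is the summand of $H(A)_r$ in which exactly
one input has positive degree, and $Z(A_r)$ is its intersection with
$\R$. The elements of $\R$ of degree $r$ are the
$(\sum_iy_i)^r\gamma$ with $\gamma\in H$. Such an element lies in
$E\otimes A_r$ if and only if
$\big((\sum_i y_i)^r-\sum_i y_i^r\big)\gamma=0$. For $\gamma\neq0$,
this means that $r=1$ or that $\gamma$ has arity one.
\end{proof}

\begin{lem}\label{cyclesL}
Let $\zeta$ be a nonzero cycle of $L_{h,j}$, multilinear in a set $S'$
of vertices, of inner weight $n$ with $2\leq n<w$. Then $h=j$, and the
star part
$$\tau=\sum_{J\subset S',\ |J|=j}\xi_J\otimes\prod_{i\in J}y_i,
\qquad\xi_J\in E[S'\setminus J],$$
of $\zeta$ is nonzero. For every $J_0\subset S'$ with $j-1$ elements,
there is $\gamma\in H[S'\setminus J_0]$ such that
$\xi_{J_0\cup i}=\gamma^i$ for all $i\in S'\setminus J_0$.
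\end{lem}

\begin{proof}
By symmetrization, $L_{h,j}$ embeds in the sum of the modules
$N=\C^0_{r_1}\otimes\cdots\otimes\C^0_{r_j}$ with $\sum r_a=h$. Let a
superscript $+$ denote the submodule of positive inner weight. The
quotient $\C^0_r/\C_r^{0,+}$ is $V$ with the trivial action.

By Lemma~\ref{cyclesC}, $\C_r^{0,+}$ has no cycles of inner weight
less than $w$. The module $N^+$ has a finite filtration with quotients
$$V^{\otimes(a-1)}\otimes\C^{0,+}_{r_a}\otimes
\C^0_{r_{a+1}}\otimes\cdots\otimes\C^0_{r_j}.$$
By Lemma~\ref{tensor}, it has no such cycles either. So a nonzero
cycle of $N$ of inner weight $n$ has a nonzero star part.

Project this cycle to
$V^{\otimes(a-1)}\otimes\C^0_{r_a}\otimes V^{\otimes(j-a)}$. By
Lemma~\ref{cyclesC}, its image is equal to its star part and lies in
$Z(\C^0_{r_a})\otimes V^{\otimes(j-1)}$. The elements of $E$ in the
star part have weight $n\geq2$, whereas $\ell$ has weight one. Hence
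$r_a=1$ for every $a$. The equality $Z(\C^0_1)=dH$ gives the last
assertion.
\end{proof}

Cycles of inner weight one require a direct computation in $L$ itself.

\begin{lem}\label{weightone}
Let $\zeta$ be a multilinear cycle of $L$ of total weight $w$. If all
the graphs in its second factor have at least $w-1$ hairs, then
$\zeta=0$.
\end{lem}

\begin{proof}
Let $S'$ be the set of vertices. For weight reasons,
$$\zeta=\ell\otimes m+\sum_{i\in S'}e_i\otimes m_i ,$$
where $e_i\in E$ is the edge from the root to $i$. Here $m$ is a
polynomial in the $y_l$, $l\in S'$, and $m_i$ is a polynomial in the
$y_l$, $l\neq i$. Each of them is homogeneous of degree $w-1$ and
divisible by each of its variables.

Graphs with a loop vanish in $L$ when their inner weight is at most
one. The part of inner weight zero of the cycle equation is
\begin{equation}\label{star}
2\Big(\sum_l y_l\Big)m+\sum_l y_l\,m_l=0 .
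\end{equation}
The part with one inner edge between $i$ and $l\neq i$ is
$x_{il}(2m+m_i+m_l)$. It must come from the insertion of an edge at a
non-root vertex. So $2m+m_i+m_l$ depends on $y_i$ and $y_l$ only
through $y_i+y_l$. With $D_i=\partial/\partial y_i$, this gives
$$D_i(2m+m_l)=D_l(2m+m_i).$$

Fix $i$ and set $y_i=0$. There $m$ and $D_lm$ vanish, so
$D_i(2m+m_l)=D_lm_i$. Applying $D_i$ to (\ref{star}) at $y_i=0$, we
get
$$0=m_i+\sum_{l\neq i}y_l\,D_i(2m+m_l)
=m_i+\sum_{l\ne i}y_l\,D_lm_i=w\,m_i .$$
Hence all the $m_i$ vanish, and $m=0$ by (\ref{star}).
\end{proof}

\begin{lem}\label{sliding}
Let $0<m<|S|$, and let $\gamma_M\in H[M]$ be given for each subset $M$
of $S$ with $m$ elements. Suppose that
$\sigma\gamma_M=\gamma_{\sigma M}$ whenever $\sigma$ transposes an
element of $M$ with an element outside $M$. Then this equality holds
for every permutation $\sigma$ of $S$.
\end{lem}

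\begin{proof}
A transposition of two elements outside $M$ fixes $\gamma_M$. For
$a,b\in M$, choose $c\notin M$ and write $(ab)=(bc)(ab)(ac)$. Applied
in turn to $M$, each of the three factors exchanges an element of the
current subset with an element outside it. So the equality holds for
all transpositions.
\end{proof}

\begin{thm}[Connected multigraphs]\label{multi}
The operad $\MG_c$ is free.
\end{thm}

\begin{proof}
Suppose that $r\in K_w[S]$ is nonzero. Choose $v\in S$ as the root and
put $S'=S\setminus v$. By Proposition~\ref{relation}, $r$ gives a
nonzero element $\rho=\sum_\xi\xi\,\rho_\xi$ of $T$ that vanishes in
$U^0$. Here $\xi$ runs through a homogeneous basis of $E$. The
$\rho_\xi$ have positive weight less than $w$, so they may be seen in
$U_+^0$. Then $\sum\xi\otimes\rho_\xi$ is a nonzero cycle of $U^0_+$.
The submodule $U^0\ell$ has no cycle of weight $w$, because $U^0$ has
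none of weight $w-1$. We thus obtain a nonzero cycle $\zeta_v$ of $L$.

Consider the nonzero components of $\zeta_v$ in the spaces
$E\otimes L_{h,j}$. Take $h$ minimal, and then $j$ maximal. This
component is a cycle of $L_{h,j}$ of inner weight $w-h<w$. By
Lemma~\ref{weightone}, $w-h\geq2$. So Lemma~\ref{cyclesL} applies: we
have $h=j$, and the star part $\tau$ is nonzero.

We claim that $\tau$ is invariant under the permutations of $S'$.

Suppose first that $j\geq2$. Lemma~\ref{cyclesL} provides elements
$\gamma_M\in H[M]$ for the subsets $M=S'\setminus J_0$. If $i\in M$
and $l\notin M$, then $\gamma_M^i$ and $\gamma_{(il)M}^l$ are both
equal to $\xi_{J_0\cup i}$. This means that
$(il)\gamma_M=\gamma_{(il)M}$, and Lemma~\ref{sliding} proves the
claim.

Suppose now that $j=1$. We let the root vary. For each $p\in S$, the
part of $\zeta_p$ with one hair is a cycle of the quotient $\C_1^0$ of
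$L$. By Lemma~\ref{cyclesC}, it equals $d\gamma_p$ for some
$\gamma_p\in H[S\setminus p]$. Write the part of $r$ made of two-vertex
trees in which an edge is inserted into a generator as
$$\sum_{\{p,i\}\subset S}\xi_{\{p,i\}}\circ_*x_{pi}.$$
By the construction of $\zeta_p$, we have
$\gamma_p^i=\xi_{\{p,i\}}=\gamma_i^p$. Lemma~\ref{sliding}, applied to
the subsets $S\setminus p$, shows that $\tau=d\gamma_v$ is invariant.

We now forget the labels of the non-root vertices. This is the
projection onto coinvariants, which is injective on invariants. So
$\tau$ survives. We obtain in $B$ a relation
$$\sum_\xi\xi\,\rho_\xi=0,$$
where $\xi$ runs through a homogeneous basis of $E(k)$ and $\rho_\xi$
has weight $n_\xi\geq1$. Write $\chi(\rho_\xi)=c_\xi t^{n_\xi}$. The
terms with $n_\xi=j$ give the image of $\tau$, so the $c_\xi$ are not
all zero.

Let $\theta=\sum c_\xi\,\xi\,e^{n_\xi-1}$. Then
$$\theta e=-\sum_\xi\xi\,(\rho_\xi-c_\xi e^{n_\xi})\in B_+I .$$
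It follows that $\chi(\theta)=0$, and Proposition~\ref{cancel} gives
$\theta\in B_+I$. But $\theta$ has weight $w-1$. In this weight $B$ is
the tensor algebra on $E(k)$, so $B_+=\bigoplus_\xi\xi B$ and
$B_+I=\bigoplus_\xi\xi I$. Hence $c_\xi e^{n_\xi-1}\in I$, that is
$c_\xi=0$, for every $\xi$. This contradiction shows that $K_w=0$, and
the theorem follows by induction on $w$.
\end{proof}

\section{Freeness for connected simple graphs}

Smoothing creates loops and double edges, so the previous proof does
not apply to $\G_c$ or $\LG_c$. We compare their algebras of rooted
graphs with that of $\MG_c$ instead.\\

Let $\Po$ be $\G_c$ or $\LG_c$, with $\F$, $K$, $U$ and $T$ as before.
Put $\widetilde U=\partial\MG_c$. We regard it as a right $\F$-module,
so that $\widetilde U^0$ is the quotient by the insertion of graphs of
$\Po$ only.

\begin{lem}\label{flat}
If $\Po$ is free below $w$, then $U^0\to\widetilde U^0$ is injective
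in weights less than $w$.
\end{lem}

\begin{proof}
By Lemma~\ref{closure}, it suffices to give $\widetilde U/U$ a
filtration, finite in each arity and weight, whose quotients are free
up to weight $w-1$.

Encode a rooted multigraph $\Gamma=\prod x_{ab}^{m_{ab}}$ by a pair
$(\Gamma',\Gamma'')$. All loops go to $\Gamma''$. If $\Po=\LG_c$, the
other edges go to $\Gamma'$. If $\Po=\G_c$, write
$m_{ab}=2q_{ab}+\varepsilon_{ab}$ with $\varepsilon_{ab}\in\{0,1\}$
for $a\neq b$. Then put $\varepsilon_{ab}$ edges in $\Gamma'$ and
$q_{ab}$ edges in $\Gamma''$. Let $f$ be the number of edges of
$\Gamma''$, with loops counted twice. Let $t$ be the number of
non-root vertices that meet an edge of $\Gamma''$.

We use the basis $\Gamma/\prod m_{ab}!$, in which each distribution of
parallel edges over an inserted graph has coefficient one. Insert a
graph of $\Po$ at a non-root vertex. Distributing parallel edges does
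not increase $f$. Turning a loop into an ordinary edge decreases $f$.
In the terms that preserve $f$, the edges of $\Gamma'$ are reconnected
as usual, and the edges and loops of $\Gamma''$ are distributed
independently of them. These terms do not decrease $t$. They preserve
$t$ exactly when all the edges and loops of $\Gamma''$ at the old
vertex go to the same new vertex.

So $f$ and $t$ define a filtration by right submodules, and $U$ is the
part where $f=0$. In each quotient, $\Gamma''$ keeps its shape and its
$t$ non-root vertices move like marks on distinct vertices of
$\Gamma'$. Number these marks. Every component of $\Gamma'$ contains a
mark or the root. Given $\Gamma''$, the connectedness of $\Gamma$
depends only on the induced partition of $\{1,\dots,t,*\}$, which is
preserved by insertion.

Each quotient is therefore the module of $\Sy_t$-coinvariants of a
direct sum of tensor products. Each factor is spanned by the graphs of
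$\Po$ that carry a given set of marks on distinct non-root vertices,
with or without the root. In weights less than $w$, these factors are
homogeneous components of $\F^Y$ or $\F^{Y,*}$, with
$Y=k\oplus ky_1\oplus\cdots\oplus ky_t$. We conclude with
Proposition~\ref{decorated} and Lemma~\ref{closure}.
\end{proof}

\begin{thm}[Connected simple graphs]\label{simple}
The operads $\G_c$ and $\LG_c$ are free.
\end{thm}

\begin{proof}
By Theorem~\ref{multi}, $\MG_c$ is free on some $\widetilde H$. So
$\widetilde U$ is the tensor algebra on the right module
$\partial\widetilde H\circ\MG_c$, and $\widetilde U^0$ is the tensor
algebra on $(\partial\widetilde H\circ\MG_c)^0$. By the proof of
Lemma~\ref{hopf}, $\widetilde U^0(V)$ is a connected graded
cocommutative Hopf algebra. The image $A$ of $U^0(V)$ is a Hopf
subalgebra of it.

By the Milnor--Moore theorem \cite{MM}, both are the enveloping
algebras of their Lie algebras of primitive elements. A minimal
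homogeneous generating space of the larger Lie algebra is also one of
$\widetilde U^0(V)$, and hence generates freely. By the Shirshov--Witt
theorem \cite[Chapter 2]{Re}, every Lie subalgebra of a free Lie
algebra is free. Therefore $A$ is a graded free associative algebra.

Suppose that $\Po$ is free below $w$. By Proposition~\ref{relation}
and Lemma~\ref{flat}, $T(V)\to A$ is bijective in weights less than
$w$. As $A$ is free, this map is also injective on the span of the
words of weight $w$ and length at least two. By
Proposition~\ref{relation}, $\partial K_w(V)$ lies in this span and
maps to zero. Hence $K_w=0$.
\end{proof}

\begin{Rq}
Some assumption on the characteristic is needed. The sum of the three
composites of $e$ with itself is twice the sum of the three paths on
three vertices. So both theorems fail in characteristic two.
\end{Rq}

\section{Applications}

We now describe the generators and pass to graphs that need not be
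connected.

\subsection{The generators}

The proofs apply to any choice of $H$. A canonical one is the
orthogonal complement of the decomposable elements, for the rational
scalar product that makes graphs orthonormal.

For $\G_c$ and $|S|\geq 2$, this space $H[S]$ consists of the
combinations $\sum c_\Gamma\Gamma$ of connected simple graphs such
that
$$\sum_{\Gamma/M=\Gamma_1,\ \Gamma|_M=\Gamma_2}c_\Gamma=0$$
for every proper subset $M$ with at least two elements and all
connected simple graphs $\Gamma_1$, $\Gamma_2$. Here $\Gamma|_M$ is
the induced subgraph. The multigraph $\Gamma/M$ is obtained by
shrinking $\Gamma|_M$ to a vertex, keeping multiple edges.

Freeness gives $\Po\cong X\oplus H\circ\Po$. So the graded character
of $X-H$ is the plethystic inverse of that of $\Po$, which determines
every representation $H_w[n]$. In particular, consider the series
$$c(x)=\log\sum_{n\geq0}(1+t)^{\binom n2}\frac{x^n}{n!}$$
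that counts connected simple graphs by edges. Its compositional
inverse is
$$x-\sum_{n\geq 2}h_n(t)\frac{x^n}{n!},\qquad
h_n(t)=\sum_w\dim H_w[n]\,t^w .$$
The polynomials $h_n$ thus have non-negative coefficients.

\begin{Ex}
For $\G_c$, one finds $h_2=t$, $h_3=t^3$ and
\begin{align*}
h_4&=t^3+5t^4+6t^5+t^6,\\
h_5&=5t^4+42t^5+105t^6+105t^7+45t^8+10t^9+t^{10}.
\end{align*}
For $\MG_c$, one replaces $(1+t)^{\binom n2}$ by
$(1-t)^{-\binom{n+1}2}$, and the same relation $c=x+h(c)$ gives
$h_1=t$, $h_2=t$ and $h_3=t^3/(1-t)^2$.
\end{Ex}

\subsection{Prime graphs}

A set $M$ of vertices of a simple graph is \emph{autonomous} if each
other vertex is adjacent to all of $M$ or to none of it. A graph with
at least four vertices is \emph{prime} if its only nonempty autonomous
sets are the singletons and the whole vertex set. Let $\Prm$ be the
$\Sy$-module spanned by the prime graphs.

\begin{pro}
If the weight is forgotten, the $\Sy$-module of free generators of
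$\G_c$ is isomorphic to $\Com_{\geq2}\oplus\Prm\circ\Com$.
\end{pro}

\begin{proof}
By T. Gallai's theorem \cite{Ga}, a graph with at least two vertices
satisfies exactly one of the following conditions: it is disconnected;
its complement is disconnected; it has a partition into autonomous
sets with prime quotient. In the last case the partition is unique. On
characters, this reads
$$\G=X+2(\G-\G_c)+\Prm\circ\G .$$
Since $\G=\Com\circ\G_c$, we get
$\G_c=X+(\Com_{\geq2}+\Prm\circ\Com)\circ\G_c$. We compare this with
$\G_c=X+H\circ\G_c$, and use that $\G_c$ is invertible for plethysm.
\end{proof}

For instance, there are $12$ labelled prime graphs on four vertices
and $192$ on five. This gives $h_4(1)=13$ and
$h_5(1)=1+120+192=313$, in agreement with the example above.

\subsection{Presentation of the graph operads}

Let $\Qo$ be $\G$, $\LG$ or $\MG$, and identify $\Qo_c$ with the free
operad $\F$ on $H$. Let $\mu$ be the graph with two vertices and no
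edge.

For $\gamma\in H$, each graph of $\gamma\circ_i\mu$ has one or two
connected components. By freeness, $\gamma\circ_i\mu$ is therefore the
image of a unique element
$$\delta_i(\gamma)\in\F\oplus\mu(\F,\F)\subset\Com\circ\F .$$

\begin{thm}[Presentation]\label{presentation}
The operad $\Qo$ is generated by $H$ and by the commutative binary
operation $\mu$. A complete set of relations is given by the
associativity of $\mu$ and by the equations
$$\gamma\circ_i\mu=\delta_i(\gamma),$$
for $\gamma\in H$ and $i$ an input of $\gamma$.
\end{thm}

\begin{proof}
Let $\Qo'$ be the operad with this presentation. The composite
$\Com\circ\F\to\Qo'\to\Qo$ is bijective, by Theorems~\ref{multi}
and~\ref{simple} and the decomposition of a graph into connected
components. It remains to see that the first map is onto.

For $a\in\F$, we have $a\circ_i\mu\in\F+\mu(\F,\F)$ in $\Qo'$. To see
this, write $a=\gamma(a_1,\dots,a_n)$, apply induction to the subtree
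that contains $i$, and then use the relation for $\gamma$. By
induction on the number of occurrences of $\mu$, an element of $\F$
applied to products of elements of $\F$ lies in the image of
$\Com\circ\F$. This image contains the identity and is stable under
$\mu$ and $H$. So it is equal to $\Qo'$.
\end{proof}

\begin{Ex}
Writing $\mu$ as a product, the relations of weight one in $\MG$ are
$$\ell(ab)=\ell(a)\,b+a\,\ell(b)+2\,e(a,b),\qquad
e(ab,c)=a\,e(b,c)+b\,e(a,c).$$
\end{Ex}

\subsection{Invariant differential operators}\label{operators}

Take $k=\mathbb{R}$. A multigraph with $n$ vertices acts on $n$-tuples
of functions on $\mathbb{R}^d$: the edge $x_{ij}$ acts by
$\nabla_i\cdot\nabla_j$, and the results are multiplied. By the
Leibniz rule, insertion corresponds to the composition of operators.

The $O(d)$-invariant polynomials in $n$ vectors are the polynomials in
their scalar products, and these are algebraically independent for
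$d\geq n$ \cite{We}. In that range, $\MG[n]$ is thus the space of all
$n$-linear differential operators that commute with Euclidean
isometries. Theorem~\ref{presentation} describes all the identities
between such operators that hold in every dimension. In particular,
since $\ell$ and $e$ belong to $H$, the Laplacian and the operation
$\nabla f\cdot\nabla g$ generate a free operad. For $e$ alone, one
recovers the freeness result recalled in the introduction.

\end{document}
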